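\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathcal{S}^{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fu}{\overline{F}}
\newcommand{\Fl}{\underline{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A Criterion for Comparison with Gradient Discontinuities]{A Necessary and Sufficient Condition for Comparison in Second-Order Equations with Discontinuities in the Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

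\begin{abstract}
We determine which discontinuities in the gradient a degenerate parabolic equation $u_t=F(Du,D^2u)$ can have without losing the comparison principle. Let $\D$ be a Borel set of pairs $(p,X)$ that is open in $X$. Comparison holds for every operator that is continuous outside $\D$ if and only if $\D$ is invisible to continuous martingales, in a sense defined below. The same condition is equivalent to the existence of test functions that avoid $\D$. When it fails, some equation has two Lipschitz solutions with the same smooth initial datum. The criterion yields comparison for discontinuities on fractal sets and on arbitrary countable unions of $C^1$ manifolds. It also shows that quasilinear equations may jump in any way across certain $C^{1,\gamma}$ hypersurfaces, while a jump along a single $C^{1,1}$ arc can destroy uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

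Second-order equations that are discontinuous in the gradient arise in the level set description of curvature flows, in homogenization, in scaling limits of growth models and in $L^\infty$-variational problems. Some of them satisfy the comparison principle and some do not. In this paper we characterize the sets of discontinuities for which comparison is guaranteed.

The usual method is to inspect the singular set and build a test function along whose derivatives the upper and lower envelopes of the operator agree. Morfe and Souganidis \cite{MS}, following Ishii \cite{ishii}, organized it around the notions of compatibility with a Finsler norm and of a shielding norm. The method leaves two questions open. How can one tell from the singular set whether suitable test functions exist? Can comparison hold throughout a class of equations for which they do not?

We answer both. The test functions exist exactly when a certain condition on martingales holds, and otherwise uniqueness fails. The condition does not involve the values of the operator, is stable under countable unions, and can be checked with standard tools. We begin with two examples.

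\subsection*{Interfaces in the gradient variable}
Let $E\subseteq\R^d$ be a compact set with empty interior and consider the uniformly parabolic equation
\begin{equation}\label{E: model}
u_t=(1+\one_E(Du))\,\Delta u\quad\text{in }\R^d\times(0,T).
\end{equation}
One may hope that the values of the coefficient on such a small set do not matter, but they can. If $E$ is the unit circle in $\R^2$, then $|x|$ is a viscosity solution of $(1+\one_E(Du))\Delta u=1$ in the annulus $1<|x|<2$. So is the solution of $\Delta u=1$ with the same boundary values.

We will find all the sets $E$ for which \eqref{E: model} has unique solutions. Uniqueness fails if $E$ contains a $C^{1,1}$ arc, yet it holds for some hypersurfaces that are $C^{1,\gamma}$ for every $\gamma<1$. Thus neither dimension nor rectifiability decides the matter.

\subsection*{Curvature flows with rough mobility}
Given a bounded function $m:S^{d-1}\to[0,\infty)$, the level set equation for motion by mean curvature with mobility $m$ is
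\begin{equation}\label{E: mobility}
u_t=m\Big(\frac{Du}{|Du|}\Big)\tr\big(\Pi_{Du}D^2u\big),\qquad \Pi_p=I-\frac{p\otimes p}{|p|^2}.
\end{equation}
Equations of this kind have been treated when there are finitely many singular directions \cite{GSS,OS}, or countably many with jumps tending to zero \cite{level_set}. We will see that it suffices for the discontinuities of $m$ to form a set of $\mathcal H^1$ measure zero. In the plane this says that $m$ is Riemann integrable.

\subsection*{Sets invisible to martingales}
By a \emph{pair} $(\Fu,\Fl)$ we mean two real-valued functions on $\R^d\times\Sd$, both nondecreasing in the matrix variable, with $\Fu$ upper and $\Fl$ lower semi-continuous. Its \emph{discontinuity set} is $\{\Fu>\Fl\}$. For a locally bounded $F$ that is nondecreasing in $X$, the equation $u_t=F(Du,D^2u)$ is understood through the pair of envelopes $(F^*,F_*)$. The discontinuity set of this pair is the set of points at which $F$ is not continuous.

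A pair \emph{satisfies comparison} if, for every $T>0$, we have $w\le v$ whenever $w\in USC(\R^d\times[0,T))$ and $v\in LSC(\R^d\times[0,T))$ are bounded and
\begin{gather*}
w_t\le\Fu(Dw,D^2w)\quad\text{and}\quad v_t\ge\Fl(Dv,D^2v)\quad\text{in }\R^d\times(0,T),\\
\lim_{r\to0^+}\sup\{w(x,0)-v(y,0):|x-y|\le r\}\le0 .
\end{gather*}

Throughout, a \emph{martingale} is a bounded continuous $\R^d$-valued martingale $(M_t)_{0\le t\le1}$, on any filtered probability space, whose quadratic variation is $\langle M\rangle_t=\int_0^ta_s\,ds$ with $a$ bounded. The subspace $\Ran a_t$ consists of the directions in which $M$ diffuses at time $t$. It may be $\{0\}$.

\begin{definition}\label{D: invisible}
A set $\D\subseteq\R^d\times\Sd$ is \emph{invisible} if, for every martingale $M$ and almost every $(t,\omega)$, there is no $X\in\Sd$ such that
\[
(M_t,X)\in\D\quad\text{and}\quad\Ran X\subseteq\Ran a_t .
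\]
\end{definition}

Subsets and countable unions of invisible sets are invisible. Constant martingales show that an invisible set contains no point $(p,0)$.

A formal computation suggests the definition. If $u$ solves a smooth equation, then $Du$, evaluated along the diffusion of the linearized operator, is a martingale with covariance $2D^2u\,F_X\,D^2u$. So one expects a discontinuity at $(p,X)$ to matter only if a martingale can spend time at $p$ while diffusing along the range of $X$.

\subsection*{Shielding functions}
The following test functions take the place of the shielding norms of \cite{MS}. They need only avoid a compact part of the discontinuity set.

\begin{definition}\label{D: shielding}
Let $K\subseteq\R^d\times\Sd$ and $\alpha>0$. A function $\psi\in C^\infty(\R^d)$ \emph{shields $K$ at scale $\alpha$} if $\psi(0)=0$ and, for every $z\in\R^d$,
\begin{gather*}
0<D^2\psi(z)\le\alpha I,\qquad|D\psi(z)-\alpha z|\le1,\\
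(D\psi(z),X)\notin K\quad\text{whenever}\quad-3D^2\psi(z)\le X\le3D^2\psi(z).
\end{gather*}
\end{definition}

\subsection*{Main results}
Our main theorem is the following characterization.

\begin{theorem}\label{T: main}
Let $\D\subseteq\R^d\times\Sd$ be a Borel set whose sections $\{X:(p,X)\in\D\}$ are open. The following are equivalent.
\begin{itemize}
\item[(i)] $\D$ is invisible.
\item[(ii)] Every compact subset of $\D$ can be shielded at every scale.
\item[(iii)] Every pair whose discontinuity set lies in $\D$ satisfies comparison.
\item[(iv)] Let $F$ be bounded, nondecreasing and Lipschitz in $X$ uniformly in $p$, and continuous at each point outside $\D$. Then, for every $u_0\in C_c^\infty(\R^d)$ and $T>0$, the equation $u_t=F(Du,D^2u)$ has at most one bounded Lipschitz solution in $\R^d\times[0,T)$ with datum $u_0$.
\end{itemize}
The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)} hold for an arbitrary set $\D$.
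\end{theorem}

The openness hypothesis expresses that the discontinuities are in the gradient. It holds for the discontinuity set of any $F$ that is continuous in $X$, locally uniformly in $p$. If $\Fl\le\Fu$, comparison has its usual consequences: Perron's method gives a unique solution for bounded uniformly continuous data, and monotone, stable, consistent schemes converge to it \cite{user,BS}. An elliptic version with $x$-dependence is Proposition \ref{P: elliptic}.

The next theorem turns the criterion into geometric conditions. For $S\subseteq\R^d$, the tangent cone $\Tan(S,p)$ is the set of limits of sequences $(p_n-p)/r_n$ with $p_n\in S$ and $r_n\to0^+$.

\begin{theorem}\label{T: geometry}
The following sets are invisible. Hence a pair satisfies comparison if its discontinuity set is covered by countably many of them.
\begin{itemize}
\item[(a)] $\{(p,X):p\in U,\ \Phi(p)\in N,\ \rank(D\Phi(p)X)=k\}$, where $U\subseteq\R^d$ is open, $\Phi\in C^2(U;\R^k)$, and $N\subseteq\R^k$ is Lebesgue null. In particular, $\{(p,X):p\in S,\ \rank X\ge k\}$ is invisible if $\mathcal H^k(S)=0$.
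\item[(b)] $\{(p,X):p\in S,\ \Ran X\not\subseteq\Tan(S,p)\}$, where $S\subseteq\R^d$ is any set.
\item[(c)] $\{(p,X):Xq\ne Xq'\text{ for some }q,q'\in\partial H(p)\}$, where $H:\R^d\to\R$ is any convex function.
\item[(d)] $\Gamma\times(\Sd\setminus\{0\})$, where $d\ge2$ and $\Gamma=\{p_d=f(p_1,\dots,p_{d-1})\}$ is the graph of
\begin{equation}\label{E: rough}
f=f_0+\sum_{k\ge k_0}k!\,r_k^2\cos\Big(\frac{p_{j(k)}}{r_k}\Big),\qquad r_k=e^{-k!}.
\end{equation}
Here $f_0\in C^2(\R^{d-1})$ and $k_0\geq 1$ are arbitrary, and $j(k)$ runs cyclically through $1,\dots,d-1$.
\end{itemize}
\end{theorem}

By (b), the discontinuities may lie on countably many $C^1$ submanifolds that intersect and accumulate in any way, provided that on each of them the envelopes agree on tangential matrices. By (c), the compatibility condition of \cite{MS} implies invisibility for every Finsler norm. In (d) no tangential condition is needed, although for each $\gamma<1$ the series in \eqref{E: rough} tends to zero in $C^{1,\gamma}$ as $k_0\to\infty$.

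Part (a) gives the following result, which covers \eqref{E: mobility}.

\begin{corollary}\label{C: level set}
Let $\Sigma\subseteq S^{d-1}$ with $\mathcal H^1(\Sigma)=0$. Let $(\Fu,\Fl)$ be a pair such that $\Fu(0,0)=\Fl(0,0)$ and, for $p\ne0$,
\[
\Fu(p,X)=\Fl(p,X)\quad\text{if}\quad p/|p|\notin\Sigma\quad\text{or}\quad\Pi_pX=0 .
\]
Then $(\Fu,\Fl)$ satisfies comparison.
\end{corollary}

Theorem \ref{T: main} is a statement about the location of the discontinuities. It does not assert that each individual operator with a visible discontinuity set is ill-posed. For the model \eqref{E: model}, however, the criterion is necessary for the single equation.

\begin{theorem}\label{T: quasilinear}
Let $E\subseteq\R^d$ be compact with empty interior. The following are equivalent.
\begin{itemize}
\item[(i)] Every martingale satisfies $\int_0^1\one_E(M_t)\,d\langle M\rangle_t=0$ almost surely.
\item[(ii)] Comparison holds for $u_t=\tr(b(Du)D^2u)$ whenever $b:\R^d\to\Sd$ is nonnegative, locally bounded, and continuous at each point outside $E$.
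\item[(iii)] For every $u_0\in C_c^\infty(\R^d)$ and $T>0$, equation \eqref{E: model} has at most one bounded Lipschitz solution with datum $u_0$.
\end{itemize}
They hold if $\mathcal H^1(E)=0$ or if $E$ lies in one of the graphs \eqref{E: rough}. They fail if $E$ contains an arc of class $C^{1,1}$.
\end{theorem}

\subsection*{Literature review}
Our reference for viscosity solutions is \cite{user}. A singularity at $p=0$ was treated by Evans and Spruck \cite{ES} and by Chen, Giga and Goto \cite{CGG}. Gurtin, Soner and Souganidis \cite{GSS} and Ohnuma and Sato \cite{OS} allowed finitely many singular directions. Ishii \cite{ishii} allowed a smooth submanifold of directions, and the doubling argument in Section \ref{S: comparison} is his. Morfe \cite{level_set} treated countably many directions with decaying jumps, which occur in periodic homogenization.

Crandall, Gunnarsson and Wang \cite{CGW} introduced shielding for certain Finsler infinity Laplacians. The closest earlier work is \cite{MS}, which proves comparison for operators compatible with a polyhedral, $C^2$ or strictly convex norm, has further results in the plane, and applies them to the growth models of \cite{CS}. Morfe \cite{morfe} then proved comparison in bounded domains for the infinity Laplacian of an arbitrary Finsler norm. He regularizes the norm by modifying its dual, and our test functions are likewise built on the dual side. All these works give sufficient conditions. We know of no earlier characterization.

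We use Figalli's superposition principle \cite{figalli}, Krylov's estimate \cite{krylov} and Preiss's tangent measures \cite{preiss}. Transferring supersolution inequalities through the Legendre transform is an idea of Alvarez, Lasry and Lions \cite{ALL}. The transform we use for indefinite Hessians is a form of Toland's duality \cite{toland}. The relation between Hessian constraints, the double divergence and martingales also appears in Bo\l botowski and Bouchitt\'e \cite{BB}. Theorem \ref{T: geometry} is in the spirit of the structure theorems for measures of Alberti and Marchese \cite{AM} and De Philippis and Rindler \cite{DPR}.

\subsection*{Organization of the paper}
Section \ref{S: prelim} restates invisibility in terms of measures. Section \ref{S: comparison} constructs shielding functions and proves comparison. Section \ref{S: nonuniqueness} constructs the counterexamples that complete the proof of Theorem \ref{T: main}. Theorem \ref{T: geometry} and Corollary \ref{C: level set} are proved in Section \ref{S: geometry}, and Theorem \ref{T: quasilinear} in Section \ref{S: quasilinear}.

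\subsection*{Notation}
The space of symmetric $d\times d$ matrices is $\Sd$. For $X\in\Sd$ we write $\|X\|$ for the operator norm, $\Ran X$ for the range, and $\lambda_{\max}(X)$, $\lambda_{\min}(X)$ for the extreme eigenvalues. The ball of radius $r$ about $0$ is $B_r$, and $B=B_1$. An operator is \emph{elliptic} if it is nondecreasing in $X$. Differential inequalities are understood in the viscosity sense. Thus $F(Dw,D^2w)\ge c$ is tested with functions touching $w$ from above, and $F(Dw,D^2w)\le c$ with functions touching from below.

\section{Preliminaries}\label{S: prelim}

\subsection*{Occupation pairs}
It is convenient to replace martingales by their occupation measures.

\begin{definition}
An \emph{occupation pair} $(\mu,a)$ consists of a finite nonnegative measure $\mu$ on $\R^d$ with compact support and a bounded Borel map $a:\R^d\to\Sd$, $a\ge0$, such that
\begin{equation}\label{E: divdiv}
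\int\tr(aD^2g)\,d\mu=\int g\,d\nu\quad\text{for all }g\in C^2(\R^d)
\end{equation}
for some finite signed measure $\nu$ with compact support. It \emph{misses} $\D$ if, for $\mu$-a.e.\ $p$, there is no $X$ with $(p,X)\in\D$ and $\Ran X\subseteq\Ran a(p)$.
\end{definition}

\begin{lemma}\label{L: occupation}
If every occupation pair misses $\D$, then $\D$ is invisible. The converse holds if $\D$ is Borel.
\end{lemma}

\begin{proof}
Given a martingale $M$, define $\mu$ and $a$ by
\[
\mu(G)=\E\int_0^1\one_G(M_t)\,dt,\qquad\int_Ga\,d\mu=\E\int_0^1\one_G(M_t)\,a_t\,dt .
\]
It\^o's formula gives \eqref{E: divdiv} with $\nu=2(\operatorname{Law}M_1-\operatorname{Law}M_0)$. If $P(p)$ is the orthogonal projection onto $\ker a(p)$, then $\E\int_0^1\tr(P(M_t)a_t)\,dt=\int\tr(Pa)\,d\mu=0$. Hence $\Ran a_t\subseteq\Ran a(M_t)$ almost everywhere, and the first assertion follows.

Conversely, suppose that $\D$ is Borel and that $(\mu,a)$ does not miss it. The exceptional set of points $p$ is analytic, so it contains a Borel set $G$ with $\mu(G)>0$. We interpolate linearly, as in Dacorogna and Moser \cite{DM}:
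\[
\mu_t=\mu+(1-t)\nu^-+t\nu^+,\qquad b_t=2a\,\frac{d\mu}{d\mu_t},\qquad0\le t\le1 .
\]
Taking $g=1$ in \eqref{E: divdiv} shows that $\mu_t$ has constant mass, which we normalize to one. The coefficient $b$ is bounded and can be chosen Borel in $(t,p)$. By \eqref{E: divdiv},
\[
\frac{d}{dt}\int g\,d\mu_t=\frac12\int\tr(b_tD^2g)\,d\mu_t .
\]
The superposition principle \cite[Theorem 2.6]{figalli} states that a probability solution of a Fokker--Planck equation with bounded Borel coefficients is the family of marginals of a solution of the corresponding martingale problem. So there is a continuous martingale $M$ with marginals $\mu_t$ and $d\langle M\rangle_t=b_t(M_t)\,dt$. It is bounded because the $\mu_t$ are supported in a fixed compact set. Since $\mu_t\ge\mu$ and $\Ran b_t=\Ran a$ holds $\mu$-a.e., this martingale violates Definition \ref{D: invisible} on a set of positive measure.
\end{proof}

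\subsection*{Two facts about convex functions}
Occupation pairs obstruct the construction of test functions because of the following continuity property.

\begin{lemma}\label{L: weak}
Let $(\mu,a)$ be an occupation pair and $U$ a ball. Let $g_n$ and $g$ be smooth convex functions in $U$ with $g_n\to g$ uniformly. Then, for each $\zeta\in C_c^\infty(U)$,
\[
\int\zeta\tr(aD^2g_n)\,d\mu\to\int\zeta\tr(aD^2g)\,d\mu .
\]
\end{lemma}

\begin{proof}
By convexity, $f_n=g_n-g$ tends to zero in $C^1_{\rm loc}(U)$. By \eqref{E: divdiv} applied to $\zeta f_n$,
\[
\int\zeta\tr(aD^2f_n)\,d\mu=\int\zeta f_n\,d\nu-\int\big(2aD\zeta\cdot Df_n+f_n\tr(aD^2\zeta)\big)\,d\mu\to0.\qedhere
\]
\end{proof}

We also recall that a convex function $g$ is twice differentiable almost everywhere, and that the singular part of its distributional Hessian is nonnegative. Consequently, if $b\ge0$ is a constant matrix and $\tr(bD^2g)\ge c$ a.e.\ in an open set, then the mollification of $g$ at scale $r$ satisfies this inequality at every point of the set whose distance from the boundary exceeds $r$.

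\subsection*{The maximum principle for semi-continuous functions}
Suppose that $w(x)-v(y)-\psi(x-y)$ has an interior maximum at $(\bar x,\bar y)$ and that $A=D^2\psi(\bar x-\bar y)>0$. Apply \cite[Theorem 3.2]{user}, with parameter $1$, in the variables $A^{1/2}x$ and $A^{1/2}y$. With $p=D\psi(\bar x-\bar y)$, we obtain $(p,X)\in\overline J^{2,+}w(\bar x)$ and $(p,Y)\in\overline J^{2,-}v(\bar y)$ such that
\begin{equation}\label{E: sums}
-3\begin{pmatrix}A&0\\0&A\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\begin{pmatrix}A&-A\\-A&A\end{pmatrix}.
\end{equation}
In particular, $-3A\le X\le Y\le3A$. The parabolic analogue follows in the same way from \cite[Theorem 8.3]{user}; see also \cite{ishii}.

\section{Shielding Functions and Comparison}\label{S: comparison}

\subsection*{Construction of shielding functions}
The requirement in Definition \ref{D: shielding} is not convex in $\psi$. It follows, however, from a linear inequality for the Legendre transform of $\psi$, and such an inequality can be solved by duality.

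\begin{prop}\label{P: convex}
Let $K\subseteq\R^d\times\Sd$ be compact and invisible. For each $\delta>0$ there is a convex $g\in C^\infty(\R^d)$ with $|Dg|\le2\delta$ and
\[
\tr\big(XD^2g(p)X\big)>1\quad\text{for all }(p,X)\in K.
\]
\end{prop}

\begin{proof}
We may assume that $\emptyset\ne K\subseteq B_R\times\Sd$. In the Banach space $C(K)\times C(\overline B_{R+2};\Sd)\times C(\overline B_{R+2})$ consider the subspace and the open convex set
\begin{align*}
\mathcal L&=\big\{\big(\tr(XD^2g(p)X),\,D^2g,\,g\big):g\in C^\infty(\R^d)\big\},\\
\mathcal O&=\big\{(f,\Xi,h):f>1,\ \Xi>0,\ \|h\|_\infty<\delta\big\}.
\end{align*}

Suppose that they are disjoint. By the Hahn--Banach theorem, some continuous linear functional vanishes on $\mathcal L$ and is positive on $\mathcal O$. It is represented by measures $(m,N,\nu)$. The set $\mathcal O$ is stable under adding $(f,\Xi,0)$ with $f\ge0$ and $\Xi\ge0$, so $m\ge0$ and $N\ge0$. Letting $f\to1$ and $\Xi\to0$ gives $m(K)\ge\delta|\nu|(\R^d)$. Moreover,
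\begin{equation}\label{E: HB}
\int_K\tr\big(X^2D^2g(p)\big)\,dm+\int\tr(D^2g\,dN)=-\int g\,d\nu
\end{equation}
for all smooth $g$, and hence for all $g\in C^2(\R^d)$. If $m=0$, then $\nu=0$, and $g=|p|^2$ gives $N=0$. This is impossible, so $m\ne0$.

Let $\pi(p,X)=p$ and $\mu=\pi_\#m+\tr N$, and define $a$ by $a\mu=\pi_\#(X^2m)+N$. By \eqref{E: HB}, $(\mu,a)$ is an occupation pair. If $P(p)$ is the orthogonal projection onto $\ker a(p)$, then
\[
\int_K\tr(P(p)X^2)\,dm\le\int\tr(Pa)\,d\mu=0 .
\]
Thus $\Ran X\subseteq\Ran a(p)$ for $m$-a.e.\ $(p,X)\in K$. Since $0\ne\pi_\#m\le\mu$, the pair $(\mu,a)$ does not miss $K$. This contradicts Lemma \ref{L: occupation}.

Therefore there is a smooth $g$ that satisfies the desired inequality on $K$ and is convex in $B_{R+2}$, with $|g|<\delta$ there. Convexity gives $|Dg|\le2\delta$ in $B_{R+1}$. The supremum of the tangent planes of $g$ over $B_{R+1}$ is convex, is $2\delta$-Lipschitz in $\R^d$, and equals $g$ in $B_{R+1}$. Its mollification at a small scale has the required properties.
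\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $K\subseteq\D$ be compact and $\alpha>0$. Multiplying the function of Proposition \ref{P: convex} by a constant, we find a smooth convex $g$ with $|Dg|\le1/\alpha$ and $\tr(XD^2g(p)X)>9d\alpha$ on $K$. Set
\[
G(p)=\frac{|p|^2}{2\alpha}+g(p),\qquad\psi=G^*-G^*(0),
\]
where $G^*$ is the Legendre transform of $G$. Then $\psi$ is smooth. If $p=D\psi(z)$ and $A=D^2\psi(z)$, then
\[
z=\frac p\alpha+Dg(p),\qquad A^{-1}=\frac I\alpha+D^2g(p).
\]
Hence $0<A\le\alpha I$ and $|p-\alpha z|\le1$.

If $-3A\le X\le3A$, then $\|A^{-1/2}XA^{-1/2}\|\le3$, so that $XA^{-1}X\le9A$. It follows that $\tr(XD^2g(p)X)\le9\tr A\le9d\alpha$, and so $(p,X)\notin K$.
\end{proof}

\subsection*{The comparison principle}
Note that a shielding function satisfies
\begin{equation}\label{E: psi size}
\Big|\psi(z)-\frac\alpha2|z|^2\Big|\le|z|,\qquad\text{and hence}\qquad\psi(z)\ge\frac\alpha4|z|^2-\frac1\alpha .
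\end{equation}

\begin{proof}[Proof of Theorem \ref{T: main}, {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}]
The second implication is immediate. For the first, suppose that $w\le v$ fails. Then there are $\sigma>0$ and a point $(x_0,t_0)$ with
\[
m=w(x_0,t_0)-v(x_0,t_0)-\frac{\sigma}{T-t_0}>0 .
\]
Let $L=\sup w-\inf v$ and $r_\alpha=2\sqrt{(L+1)/\alpha}$. Fix $\alpha\ge1$ so large that $1/\alpha<m/4$ and $w(x,0)-v(y,0)\le m/4$ for $|x-y|\le r_\alpha$. The set
\[
K=\big\{(p,X):|p|\le\alpha r_\alpha+1,\ \|X\|\le3\alpha,\ \Fu(p,X)-\Fl(p,X)\ge\sigma/T^2\big\}
\]
is a compact subset of $\D$. Let $\psi$ shield it at scale $\alpha$.

Put $\rho(x)=(1+|x|^2)^{1/2}$. For small $\beta>0$, the function
\[
w(x,t)-v(y,t)-\psi(x-y)-\beta\rho(x)-\frac\sigma{T-t}
\]
attains a maximum that is at least $m/2$, say at $(x_\beta,y_\beta,t_\beta)$. By \eqref{E: psi size}, $z_\beta=x_\beta-y_\beta$ satisfies $|z_\beta|\le r_\alpha$. The choice of $\alpha$ then forces $t_\beta>0$.

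Apply the parabolic form of \eqref{E: sums} to $w-\beta\rho$ and $v$. With $p_\beta=D\psi(z_\beta)$, we obtain matrices $-3D^2\psi(z_\beta)\le X_\beta\le Y_\beta\le3D^2\psi(z_\beta)$ such that
\[
\frac{\sigma}{T^2}\le\Fu\big(p_\beta+\beta D\rho(x_\beta),X_\beta+\beta D^2\rho(x_\beta)\big)-\Fl(p_\beta,Y_\beta).
\]
By ellipticity, we may replace $Y_\beta$ by $X_\beta$. The derivatives of $\rho$ are bounded. Letting $\beta\to0$ along a subsequence and using semi-continuity, we find $z$ and $X$ with $(D\psi(z),X)\in K$ and $-3D^2\psi(z)\le X\le3D^2\psi(z)$. This contradicts the choice of $\psi$.
\end{proof}

\subsection*{Comparison for elliptic problems}
Since a shielding function is close to $\alpha|z|^2/2$, the usual dependence on $x$ can be allowed.

\begin{prop}\label{P: elliptic}
Let $\Omega$ be a bounded open set and $\D$ an invisible set. Let $\Fu$ and $\Fl$ be real-valued and, respectively, upper and lower semi-continuous on $\overline\Omega\times\R^d\times\Sd$, with $\Fu(x,p,X)\le\Fl(x,p,X)$ for $(p,X)\notin\D$. Assume that, for some modulus $\omega$,
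\[
\Fl(x,p,X)-\Fl(y,p,Y)\le\omega\big(\alpha|x-y|^2+|x-y|(1+|p|)\big)
\]
whenever $\alpha>0$ and \eqref{E: sums} holds with $A=\alpha I$. If $w\in USC(\overline\Omega)$ and $v\in LSC(\overline\Omega)$ satisfy
\[
w\le\Fu(x,Dw,D^2w)\quad\text{and}\quad v\ge\Fl(x,Dv,D^2v)\quad\text{in }\Omega,
\]
and $w\le v$ on $\partial\Omega$, then $w\le v$ in $\Omega$.
\end{prop}

\begin{proof}
Suppose that $m=\max(w-v)>0$. Let $K_\alpha$ consist of the $(p,X)$ such that $|p|\le\alpha\operatorname{diam}\Omega+1$, $\|X\|\le3\alpha$, and $(\Fu-\Fl)(x,p,X)\ge m/2$ for some $x\in\overline\Omega$. This is a compact subset of $\D$. Let $\psi_\alpha$ shield it at scale $\alpha$, and let $(x,y)$ maximize $w(x)-v(y)-\psi_\alpha(x-y)$. By \eqref{E: psi size},
\[
\frac\alpha2|x-y|^2\le w(x)-v(y)-m+|x-y| .
\]
As $\alpha\to\infty$, it follows that $\alpha|x-y|^2\to0$ and $w(x)-v(y)\to m$, and that $x,y\in\Omega$ for large $\alpha$.

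The jets given by \eqref{E: sums} satisfy $(p,X)\notin K_\alpha$ and $|p|\le\alpha|x-y|+1$. They also satisfy \eqref{E: sums} with $\alpha I$ in place of $A$. Hence $w(x)-v(y)\le m/2+\omega(o(1))$, a contradiction.
\end{proof}

\section{Non-uniqueness}\label{S: nonuniqueness}

\subsection*{From a stationary subsolution to two solutions}
We first reduce the problem to a local construction.

\begin{lemma}\label{L: two solutions}
Let $(\Fu,\Fl)$ be a pair. Let $F_0,F_1,F_2,\dots$ be continuous elliptic operators such that $\Fl\le F_0\le\Fu$ and $(F_n)_{n\ge1}$ decreases to $\Fu$. Suppose that $w\in C(\overline B)$, $\phi\in C^\infty(\R^d)$, $c\in\R$ and $\sigma>0$ satisfy
\[
\Fu(Dw,D^2w)\ge c\ \text{ in }B,\qquad F_0(D\phi,D^2\phi)\le c-\sigma\ \text{ in }\overline B,
\]
and $\max_{\overline B}(w-\phi)>\max_{\partial B}(w-\phi)$. Then, for some $u_0\in C_c^\infty(\R^d)$, the Cauchy problem for $(\Fu,\Fl)$ has two distinct bounded Lipschitz solutions on every time interval $[0,T)$.
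\end{lemma}

\begin{proof}
After adding a constant to $w$, we may assume that $w\le\phi$, with equality at some $x_0\in B$, and that $w\le\phi-\theta$ on $\partial B$ for some $\theta>0$. Choose $u_0\in C_c^\infty(\R^d)$ equal to $\phi$ on $\overline B$.

For $n\ge0$, let $u_n$ solve $\partial_tu_n=F_n(Du_n,D^2u_n)$ with datum $u_0$. There is an $L$, independent of $n$, such that $u_0\pm Lt$ are barriers. By comparison and translation invariance, the $u_n$ are uniformly Lipschitz in $(x,t)$. To distinguish it from the datum, we write $\underline u$ for the solution corresponding to $n=0$. For $n\ge1$ the $u_n$ decrease to a limit $\overline u$. By stability, both $\underline u$ and $\overline u$ solve the Cauchy problem for $(\Fu,\Fl)$.

For $n\ge1$, the function $w+ct$ is a subsolution of the equation for $u_n$ in $B$. It lies below $u_n$ on the parabolic boundary as long as $(|c|+L)t\le\theta$. Therefore $\overline u(x_0,t)\ge\phi(x_0)+ct$ for small $t$.

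On the other hand, choose $C>0$ with $c-\sigma/2+C|x-x_0|^2\ge L$ on $\partial B$. For small $t$, the function $\phi+t(c-\sigma/2+C|x-x_0|^2)$ is a classical supersolution of the equation for $\underline u$ in $B$, and it lies above $\underline u$ on the parabolic boundary. Hence $\underline u(x_0,t)\le\phi(x_0)+(c-\sigma/2)t$ for small $t$.
\end{proof}

Both solutions come from continuous approximations of the operator. So the failure of uniqueness also means that the limit depends on the regularization.

\subsection*{Proof of the necessity}
We solve a sequence of Dirichlet problems that penalize gradients near the visible part of $\D$. If the effect of the penalty vanished in the limit, a dual transform of the solutions would contradict Lemma \ref{L: weak}. The limit is therefore nontrivial, and it serves as $w$ in Lemma \ref{L: two solutions}.

\begin{proof}[Proof of Theorem \ref{T: main}, {\rm(iv)}$\Rightarrow${\rm(i)}]
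Suppose that $\D$ is not invisible. By Lemma \ref{L: occupation}, some occupation pair $(\mu,a)$ does not miss it.

\medskip\noindent\emph{Step 1: localization.}
We claim that there are $\epsilon,C>0$, an invertible $Z\in\Sd$, and a compact set $E$ with empty interior and $\mu(E)>0$ such that, for all $p\in E$,
\begin{equation}\label{E: localize}
\{p\}\times\{X:\|X-Z\|\le2\epsilon\}\subseteq\D\qquad\text{and}\qquad Ca(p)\ge\frac2\epsilon Z^2-Z .
\end{equation}
Let $(p,X_0)\in\D$ with $\Ran X_0\subseteq\Ran a(p)$. Choose a rational $\epsilon>0$ such that the section of $\D$ at $p$ contains the closed ball of radius $3\epsilon$ about $X_0$. Choose an invertible matrix $Z=X_0+W$ with rational entries and $0<W<\frac\epsilon4I$. Since $Z^2\le2X_0^2+2W^2$ and $\frac4\epsilon W^2\le W$,
\[
\frac2\epsilon Z^2-Z\le\frac4\epsilon X_0^2-X_0 .
\]
The range of the right-hand side lies in $\Ran a(p)$, so \eqref{E: localize} holds at $p$ for some integer $C$.

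There are countably many such triples $(\epsilon,Z,C)$. For each of them, the set of $p$ satisfying \eqref{E: localize} is coanalytic, hence $\mu$-measurable. One of these sets therefore contains a compact set $E$ of positive measure. Removing small open balls around a countable dense set of points that are not atoms of $\mu$, we may assume that $E$ has empty interior. This proves the claim.

Fix $p_0$ in the support of $\mu|_E$ and set $Q(x)=p_0\cdot x+\frac12Zx\cdot x$. Let $\chi_n:\R^d\to[0,1]$ be smooth functions that decrease to $\one_E$, each equal to $1$ in an open neighborhood $N_n$ of $E$.

\medskip\noindent\emph{Step 2: the Dirichlet problems.}
Define the continuous elliptic operators
\[
H_n(p,X)=\max\big\{\lambda_{\max}(X-Z),\ \lambda_{\min}(X-Z)+\epsilon\chi_n(p)\big\}.
\]
The function $Q+\frac\epsilon2(1-|x|^2)$ satisfies $H_n\le0$. If a lower semi-continuous $v$ satisfies $H_n(Dv,D^2v)\le0$ in $B$, then $\lambda_{\max}(D^2(v-Q))\le0$, so $v-Q$ is concave \cite[Lemma 1]{ALL}.

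Let $w_n$ be the infimum of all such $v$ that lie between $Q$ and $Q+\frac\epsilon2(1-|x|^2)$. Then $f_n=w_n-Q$ is concave and continuous on $\overline B$, with
\[
0\le f_n\le\tfrac\epsilon2(1-|x|^2).
\]
By Perron's argument \cite[Lemmas 4.2 and 4.4]{user}, $H_n(Dw_n,D^2w_n)=0$ in $B$. The local modification in that argument stays above $Q$, because its difference with $Q$ is concave and is nonnegative near $\partial B$.

Along a subsequence, $f_n\to f$ uniformly on $\overline B$. By stability, $w=Q+f$ satisfies
\begin{equation}\label{E: limit sub}
\max\big\{\lambda_{\max}(D^2w-Z),\ \lambda_{\min}(D^2w-Z)+\epsilon\one_E(Dw)\big\}\ge0\quad\text{in }B.
\end{equation}

\medskip\noindent\emph{Step 3: $f$ is not identically zero.}
Suppose that $f_n\to0$ uniformly. Define the convex functions
\begin{align*}
h_n(y)&=\max_{x\in\overline B}\big\{f_n(x)+Zx\cdot y\big\},\\
g_n(p)&=\max_{|y|\le1/2}\Big\{(p-p_0)\cdot y+\tfrac12Zy\cdot y-h_n(y)\Big\}.
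\end{align*}
Since $f_n$ is concave and $Z$ is invertible,
\begin{equation}\label{E: biconjugate}
f_n(x)=\inf_{y\in\R^d}\big\{h_n(y)-Zx\cdot y\big\}\quad\text{for }x\in B.
\end{equation}

Let $U$ be the open ball about $p_0$ of radius $(4\|Z^{-1}\|)^{-1}$. We have $h_n(y)\ge|Zy|$. So, for $p\in U$, the expression defining $g_n(p)$ is at most $-\frac12|Zy|$, while at $y=0$ it equals $-\max f_n$. Hence $g_n\to0$ uniformly in $U$, and for large $n$ all maximizers satisfy $|y|<1/2$.

Fix such an $n$ and a matrix $b\ge0$ with $b\ge\frac2\epsilon Z^2-Z$. We claim that
\begin{equation}\label{E: dual inequality}
\tr(bD^2g_n(p))\ge1
\end{equation}
at each $p\in U\cap N_n$ at which $g_n$ is twice differentiable. If not, choose $Y>D^2g_n(p)$ with $\tr(bY)\le1$. Then $Y>0$ and $Y^{1/2}bY^{1/2}\le I$. Thus $Y^{-1}\ge b$, and
\begin{equation}\label{E: Y bound}
Y^{-1}+Z\ge\frac2\epsilon Z^2 .
\end{equation}
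The maximizer in the definition of $g_n(p)$ is $y=Dg_n(p)$. Put $x=y+Z^{-1}(p-p_0)$, so that $|x|<3/4$. For small $\xi$,
\[
g_n(p+Y^{-1}\xi)\le g_n(p)+y\cdot Y^{-1}\xi+\tfrac12Y^{-1}\xi\cdot\xi .
\]
Bound the left-hand side from below by using $y+\xi$ in the definition of $g_n$. Together with \eqref{E: Y bound}, this gives, for small $\xi$,
\begin{align*}
h_n(y+\xi)&\ge h_n(y)+Zx\cdot\xi+\tfrac12(Y^{-1}+Z)\xi\cdot\xi\\
&\ge h_n(y)+Zx\cdot\xi+\frac1\epsilon|Z\xi|^2 .
\end{align*}
Say this holds for $|Z\xi|\le s$. If $|x'-x|<s/\epsilon$, then the convex function $\xi\mapsto h_n(y+\xi)-Zx'\cdot(y+\xi)$ is larger on $\{|Z\xi|=s\}$ than at $\xi=0$. Its infimum over $\R^d$ is therefore attained in $\{|Z\xi|\le s\}$. By \eqref{E: biconjugate},
\[
f_n(x')\ge h_n(y)-Zx'\cdot y-\frac\epsilon4|x'-x|^2\quad\text{for }x'\text{ near }x .
\]
Equality holds at $x'=x$, again by \eqref{E: biconjugate}. So $w_n$ is touched from below at $x$ by a quadratic with gradient $p_0+Zx-Zy=p$ and Hessian $Z-\frac\epsilon2I$. But $H_n(p,Z-\frac\epsilon2I)=\epsilon/2>0$, since $\chi_n(p)=1$. This contradiction proves \eqref{E: dual inequality}.

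Let $U'$ be a smaller ball concentric with $U$. Mollifying $g_n$ at a sufficiently small scale, we obtain smooth convex functions $\hat g_n\to0$ uniformly in $U'$ that satisfy \eqref{E: dual inequality} at every $p\in E\cap U'$, for all the matrices $b$ considered. By \eqref{E: localize}, we may take $b=Ca(p)$. If $0\le\zeta\in C_c^\infty(U')$ and $\zeta(p_0)>0$, then
\[
\int\zeta\tr(aD^2\hat g_n)\,d\mu\ge\frac1C\int_E\zeta\,d\mu>0 .
\]
The left-hand side tends to zero by Lemma \ref{L: weak}. This contradiction shows that $f\not\equiv0$.

\medskip\noindent\emph{Step 4: the operator.}
Fix $0<\delta<2\max f$, let $\tau(s)=\min\{\max\{s,0\},1\}$, and set
\begin{align*}
F_0(X)&=\tau\big(1+\delta^{-1}\lambda_{\max}(X-Z)\big),\\
F(p,X)&=\max\big\{F_0(X),\ \one_E(p)\,\tau\big(2+\epsilon^{-1}\lambda_{\min}(X-Z)\big)\big\}.
\end{align*}
The operator $F$ is bounded, elliptic, and Lipschitz in $X$ uniformly in $p$. Since $E$ is closed with empty interior, $F^*=F$ and $F_*=F_0$. If $F(p,X)>F_0(X)$, then $p\in E$ and $-2\epsilon I<X-Z<0$. By \eqref{E: localize}, $F$ is continuous at every point outside $\D$.

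Inequality \eqref{E: limit sub} says that every jet $(p,X)$ of $w$ from above satisfies either $\lambda_{\max}(X-Z)\ge0$, or $p\in E$ and $\lambda_{\min}(X-Z)\ge-\epsilon$. In both cases $F(p,X)=1$.

The function $\phi=Q-\frac\delta2|x|^2$ satisfies $F_0(D^2\phi)=0$. Moreover, $w-\phi=f+\frac\delta2|x|^2$ equals $\delta/2<\max f$ on $\partial B$. Lemma \ref{L: two solutions} applies with $c=\sigma=1$, the operators $F_n$ being obtained from $F$ by replacing $\one_E$ with $\chi_n$. Thus (iv) fails.
\end{proof}

\section{The Geometry of Invisible Sets}\label{S: geometry}

\subsection*{Null sets}
We use Krylov's estimate \cite[Chapter 2, Section 3]{krylov}. If $Y$ is an It\^o process in $\R^k$ with bounded drift and bounded diffusion matrix $c_t$, then, for Borel $h\ge0$,
\[
\E\int_0^1(\det c_t)^{1/(k+1)}h(Y_t)\,dt\le C\|h\|_{L^{k+1}(\R^k)} .
\]

\begin{proof}[Proof of Theorem \ref{T: geometry}(a)]
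We may assume that $N$ is Borel. Covering $U$ by countably many balls and cutting off, we may also assume that $\Phi\in C_c^2(\R^d;\R^k)$. Given a martingale $M$, apply the estimate to $Y=\Phi(M)$ and $h=\one_N$. It shows that $D\Phi(M_t)a_tD\Phi(M_t)^T$ is singular for a.e.\ $(t,\omega)$ with $\Phi(M_t)\in N$. At such points $D\Phi(M_t)$ does not map $\Ran a_t$ onto $\R^k$. Hence $\rank(D\Phi(M_t)X)<k$ whenever $\Ran X\subseteq\Ran a_t$.

For the last assertion, let $\Phi$ run through the projections onto $k$ of the coordinates. Each $\Phi(S)$ is Lebesgue null, and a matrix of rank at least $k$ has $k$ independent rows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: level set}]
The set $\{0\}\times(\Sd\setminus\{0\})$ is invisible by Theorem \ref{T: geometry}(a) with $k=1$. Let $\Phi_j(p)=p_j/|p|$ in $\R^d\setminus\{0\}$. The sets $\Phi_j(\Sigma)$ are null in $\R$, and $D\Phi_j(p)X$ is the $j$-th row of $\Pi_pX/|p|$. So the rest of the discontinuity set is covered by $d$ sets of type (a).
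\end{proof}

\subsection*{Tangency}
The next argument is a blow-up of \eqref{E: divdiv}.

\begin{proof}[Proof of Theorem \ref{T: geometry}(b)]
A set and its closure have the same tangent cones, so we may assume that $S$ is closed. Let $(\mu,a)$ be an occupation pair. By Lemma \ref{L: occupation}, it suffices to show that $V=\Ran a(p)$ lies in $\Tan(S,p)$ for $\mu$-a.e.\ $p\in S$.

Almost every $p\in S$ is a Lebesgue point of $a$ and $\one_S$ with respect to $\mu$, and satisfies $|\nu|(p+B_r)\le C_p\,\mu(p+B_r)$ for small $r$. By \cite[Theorem 2.5]{preiss}, at almost every $p$ there are also $r_n\to0$ and $c_n>0$ such that the measures $c_n\mu(p+r_n\,\cdot)$ converge locally weakly to a nonzero Radon measure $\theta$. Fix a point $p$ with all these properties.

The same rescalings of $\mu|_S$ converge to $\theta$, so $\operatorname{supp}\theta\subseteq\Tan(S,p)$. Given $\zeta\in C_c^\infty(\R^d)$, apply \eqref{E: divdiv} to $c_nr_n^2\,\zeta((\cdot-p)/r_n)$. The right-hand side is $O(r_n^2)$, and in the limit
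\[
\int\tr(a(p)D^2\zeta)\,d\theta=0 .
\]
Thus every mollification of $\theta$ is nonnegative and solves a uniformly elliptic equation with constant coefficients on each translate of $V$. By Liouville's theorem it is constant on these translates. So $\theta$ is invariant under translations along $V$, and $\Tan(S,p)$ contains $q+V$ for some $q$. Being a closed cone, it contains $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: geometry}(c)]
For $q,q'\in\mathbb Q^d$ and rational $\delta>0$, let $S$ be the set of $p$ for which $\partial H(p)$ meets both $q+B_\delta$ and $q'+B_\delta$. The monotonicity of $\partial H$ gives
\[
|(q-q')\cdot(p-p')|\le2\delta|p-p'|\quad\text{for }p,p'\in S.
\]
Hence $|(q-q')\cdot\xi|\le2\delta|\xi|$ for $p\in S$ and $\xi\in\Tan(S,p)$.

Suppose that $Xz\ne Xz'$ with $z,z'\in\partial H(p)$. Then $(z-z')\cdot\xi\ne0$ for some $\xi\in\Ran X$. If $\delta$ is small and $q,q'$ are within $\delta$ of $z,z'$, then $p\in S$ and $\xi\notin\Tan(S,p)$. So the set in (c) is covered by countably many sets of type (b).
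\end{proof}

\begin{remark}
In \cite{MS} a pair is compatible with a Finsler norm $\varphi$ if $\Fu(p,X)=\Fl(p,X)$ whenever $\Ran X\subseteq\R p+\partial\varphi^*(p)^\perp$. Since $p\cdot q=\varphi^*(p)$ for $q\in\partial\varphi^*(p)$, this subspace is the orthogonal complement of $\partial\varphi^*(p)-\partial\varphi^*(p)$. So compatibility means that the envelopes agree outside the set (c) with $H=\varphi^*$.
\end{remark}

\subsection*{Rough hypersurfaces}
A martingale on $\Gamma$ would have to follow the oscillations of $f$ at every scale. The next proof shows that this would generate too much local time near the smooth approximations of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{T: geometry}(d)]
Let $(\mu,a)$ be an occupation pair. We show that $a=0$ holds $\mu$-a.e.\ on $\Gamma$. Write $s_k=k!\,r_k$ and $h_k=s_kr_k$. For $k>k_0$, let $\ell_k(p)$ be $p_d$ minus the sum of $f_0$ and the terms of index less than $k$ in \eqref{E: rough}. On the supports of $\mu$ and $\nu$, and for large $k$,
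\[
|\ell_k|\le C,\qquad\|D^2\ell_k\|\le C(k-1)!,\qquad\text{and}\qquad|\ell_k|\le2h_k\ \text{ on }\Gamma .
\]

Let $\Theta$ be a smooth convex function with $\Theta(0)=0$, $|\Theta'|\le3$, and $\Theta''=1$ on $[-2,2]$. Applying \eqref{E: divdiv} to $g=h_k\Theta(\ell_k/h_k)$, we obtain
\begin{equation}\label{E: local time}
\int_\Gamma aD\ell_k\cdot D\ell_k\,d\mu\le C(k-1)!\,h_k=\frac{Cs_k^2}{k}.
\end{equation}
Let $n=e_d-Df$, which is normal to $\Gamma$. By the proof of (b), $an=0$ holds $\mu$-a.e.\ on $\Gamma$. Since $\sum_{l>k}s_l=o(s_k)$, we have, uniformly and with $j=j(k)$,
\[
D\ell_k=n-s_k\sin(p_j/r_k)\,e_j+o(s_k).
\]
Fix $j$ and let $k\to\infty$ through the indices with $j(k)=j$. Dividing \eqref{E: local time} by $s_k^2$ gives
\[
\int_\Gamma a_{jj}\sin^2(p_j/r_k)\,d\mu\to0 .
\]
By (a) with $\Phi(p)=p_j$, and Lemma \ref{L: occupation}, the image of the measure $a_{jj}\mu$ under $p\mapsto p_j$ is absolutely continuous. By the Riemann--Lebesgue lemma, the limit above equals $\frac12\int_\Gamma a_{jj}\,d\mu$. Hence $ae_j=0$ a.e.\ on $\Gamma$ for each $j<d$. Together with $an=0$, this gives $a=0$.
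\end{proof}

\subsection*{Smooth arcs}
With slightly more regularity, the tangential condition in (b) cannot be dropped.

\begin{prop}\label{P: arcs}
If $\gamma\in C^{1,1}([0,L];\R^d)$ is parametrized by arc length and $L>0$, then $K=\{(\gamma(s),\gamma'(s)\otimes\gamma'(s)):0\le s\le L\}$ is not invisible.
\end{prop}

\begin{proof}
Otherwise, for each $\delta>0$, Proposition \ref{P: convex} would give a smooth $g$ with $|Dg|\le2\delta$ and $D^2g(\gamma)\gamma'\cdot\gamma'>1$. Integrating the identity $D^2g(\gamma)\gamma'\cdot\gamma'=(g\circ\gamma)''-Dg(\gamma)\cdot\gamma''$ yields
\[
L\le2\delta\Big(2+\int_0^L|\gamma''|\,ds\Big).
\]
This is false for small $\delta$.
\end{proof}

\section{Quasilinear Equations}\label{S: quasilinear}

\begin{proof}[Proof of Theorem \ref{T: quasilinear}]
Condition (i) says that $E\times(\Sd\setminus\{0\})$ is invisible. This set contains the discontinuity set of every operator in (ii). So (i) implies (ii) by Theorem \ref{T: main}, and (ii) clearly implies (iii). The last two assertions of the theorem follow from Theorem \ref{T: geometry}(a), (d) and Proposition \ref{P: arcs}. It remains to show that (iii) fails if (i) does.

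If (i) fails, Lemma \ref{L: occupation} gives an occupation pair $(\mu,a)$ with $a\ne0$ on a subset of $E$ of positive measure. Let $S(p)=a(p)^{1/2}$. When $S(p)\ne0$, the inequality
\begin{equation}\label{E: choice Z}
\tr\big((S(p)-Z)Z^{-1}(S(p)-Z)\big)<\tfrac12\tr Z
\end{equation}
holds for $Z=S(p)+\eta I$ with $\eta>0$ small, because the left-hand side is then at most $d\eta$. It therefore holds for some positive definite $Z$ with rational entries. Fix $Z$ so that \eqref{E: choice Z} holds on a Borel set $E'\subseteq E$ with $\mu(E')>0$. Let $p_0$ lie in the support of $\mu|_{E'}$, let $c=\tr Z$, and define $Q$, $\chi_n$ and $N_n$ as in Section \ref{S: nonuniqueness}.

The envelopes of the operator in \eqref{E: model} are
\[
\Fu=\tr X+\one_E(p)(\tr X)^+,\qquad\Fl=\tr X-\one_E(p)(\tr X)^-.
\]
Set $F_0=\tr X$ and $F_n=\tr X+\chi_n(p)(\tr X)^+$. Schauder's fixed point theorem and the linear theory \cite{GT} give classical solutions of
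\[
\Delta w_n=\frac{c}{1+\chi_n(Dw_n)}\ \text{ in }B,\qquad w_n=Q\ \text{ on }\partial B .
\]
They are bounded in $C^1(\overline B)$, and they satisfy $w_n\ge Q$ and $F_n(Dw_n,D^2w_n)=c$. Along a subsequence, $w_n$ converges uniformly to some $w\ge Q$ with $\Fu(Dw,D^2w)\ge c$. If $w\not\equiv Q$, then Lemma \ref{L: two solutions} applies with $\phi=Q-\delta|x|^2$ and $\delta>0$ small, and (iii) fails.

Suppose that $w\equiv Q$, and let $g_n(p)=\max_{x\in\overline B}\{p\cdot x-w_n(x)\}$. In a small ball $U$ about $p_0$, the functions $g_n$ converge uniformly to $\frac12Z^{-1}(p-p_0)\cdot(p-p_0)$, and for large $n$ the maximizers lie in $B$. Let $g_n$ be twice differentiable at $p\in U$, with maximizer $x$. Then $Dw_n(x)=p$ and $Dg_n(p)=x$. For $S\in\Sd$ and $\xi\in\R^d$, expand
\[
g_n(p+sS\xi)\ge(p+sS\xi)\cdot(x+s\xi)-w_n(x+s\xi)
\]
to second order in $s$, and sum over $\xi$ in an orthonormal basis. This gives
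\[
\tr\big(S^2D^2g_n(p)\big)\ge2\tr S-\Delta w_n(x)=2\tr S-\frac{c}{1+\chi_n(p)} .
\]
Mollifying at a sufficiently small scale, we obtain smooth convex functions $\hat g_n$ with the same limit as $g_n$ in a smaller concentric ball $U'$, such that
\[
\tr\big(S^2D^2\hat g_n(p)\big)\ge2\tr S-c+\frac c2\one_E(p)\quad\text{for all }p\in U'\text{ and }S\in\Sd .
\]
Take $S=S(p)$, integrate against $\zeta\mu$ with $0\le\zeta\in C_c^\infty(U')$, and apply Lemma \ref{L: weak}. Since $\zeta$ is arbitrary,
\[
\tr\big(S(p)^2Z^{-1}\big)-2\tr S(p)+\tr Z\ge\frac c2\quad\text{for $\mu$-a.e. }p\in E\cap U'.
\]
The left-hand side equals that of \eqref{E: choice Z}, and $\mu(E'\cap U')>0$. This contradiction shows that $w\not\equiv Q$ and completes the proof.
\end{proof}

\end{document}
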